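# Curved Cuts Do Not Improve Dudeney's Dissection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dissection cuts one polygon into pieces that can be translated and rotated to form another. Here the pieces may be bounded by arbitrary Jordan curves. We introduce a slight-straightening operation and show that it turns any three-piece dissection of an equilateral triangle to a square into a polygonal one. Together with the theorem of Demaine, Kamata and Uehara on polygonal pieces, this proves that Dudeney's four-piece dissection has the fewest possible pieces, whatever the shape of the cuts.

**AMS Classification:** 52B45, 52C20

## 1 Introduction

A *piece* is a subset of the plane homeomorphic to a closed disk, and a *motion* is a translation or a rotation. Let $P$ and $Q$ be simple polygons. An $n$-piece *dissection* of $P$ to $Q$ consists of pieces $A_1,\dots,A_n$ and motions $g_1,\dots,g_n$ such that the sets $A_j$ cover $P$ exactly, the sets $g_jA_j$ cover $Q$ exactly, and in each covering the interiors are pairwise disjoint. Dissections with pieces of this generality were studied by Dubins, Hirsch and Karush [3]. A dissection is *polygonal* if all its pieces are polygons.

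The best known dissection is Dudeney's [4], which takes an equilateral triangle to a square in four pieces. It dates from 1902; see Frederickson's book [6] for its history. For more than a century it was unknown whether three pieces would suffice. Demaine, Kamata and Uehara [2] answered this for polygonal pieces.

**Theorem 1.1** ([2]). *There is no dissection of an equilateral triangle to a square of the same area with three or fewer polygonal pieces, when the pieces are moved only by translations and rotations.*

This leaves open whether curved pieces help, and whether turning pieces over helps. In this paper we settle the first question: four pieces are needed even if the cuts are arbitrary Jordan arcs. No smoothness or rectifiability is assumed. We do not treat pieces that are turned over.

The proof in [2] compares angles and lengths, and a Jordan curve need have neither. Nor can one simply approximate the cuts by polygonal lines. A change of a cut in $P$ forces a change in $Q$, which forces another change in $P$, and this may never end. For example, if a circular piece is turned in place through an irrational multiple of $\pi$, then a change at one point of its boundary has to be repeated at a dense set of points. Sloane and Theobald [8] discuss dissections in which curved cuts appear to be essential.

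Our plan has a loose parallel in Wang's determination of the universal tilers [9]. Having no list of the pentagons that tile the plane, he used two devices. He perturbed a chosen cross-section so slightly that finitely many strict conditions survived. He also showed that certain segments cannot be matched by the edges lying across them, because the required relations between lengths fail. We have no list of curved dissections, and we use two analogous devices. The perturbation is a *slight-straightening operation*, which is available when every chain of forced changes starting at a junction of the cuts is finite. If such a chain were infinite in a three-piece dissection, the sides of the triangle and the square would have to be matched by commuting motions, and their lengths forbid this.

Some ingredients are taken from other work. Our graph of orbits is a form of the matching diagrams of [2]. Demaine and Kamata [1] excluded infinite chains, which they also call rays, for generic common unfoldings by means of angle sums. The signed lengths in Section 4 are invariants of the kind introduced by Hadwiger and Glur [7], and formula (4.1) is the Euler–Poincaré formula for a singular foliation [5]. Apart from standard facts of plane and surface topology, Theorem 1.1 is the only result that we use without proof.

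Section 2 sets up the notation for dissections with curved cuts. Section 3 introduces the slight-straightening operation. In Section 4 we show that the operation applies to three-piece dissections of the triangle to the square, and deduce the main result.

## 2 Preliminary

Fix a dissection of $P$ to $Q$. Regard the plane as part of the sphere, and let the disk $A_0$ be the closure of the exterior of $P$. A *node* of $P$ is a point that is a vertex of $P$ or lies in at least three of $A_0,A_1,\dots,A_n$. The nodes of $Q$ are defined in the same way from the pieces $g_jA_j$, and the following lemma holds for them too.

**Lemma 2.1.** *There are finitely many nodes, and each $\partial A_j$ contains at least two. Each component of $\partial A_j$ minus the nodes lies on exactly one other curve $\partial A_k$, where $0\le k\le n$.*

*Proof.* Each disk is the closure of its interior, so two disks meet only along their boundaries. Three disks cannot have three common points. Otherwise we could join an inner point of each disk to those points and draw $K_{3,3}$ on the sphere. Hence the nodes are finite in number.

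Every point of $\partial A_j$ is a limit of points outside $A_j$, so it lies in another disk. Away from the nodes, the closed sets $\partial A_j\cap A_k$ with $k\ne j$ are pairwise disjoint. Thus each component lies in exactly one of them.

If $\partial A_j$ had at most one node, it would therefore equal some other $\partial A_k$. Then $A_j\cup A_k$ would be the sphere, and $\partial A_j=\partial P$. But $\partial P$ has at least three nodes. ∎

Let $C$ be the disjoint union of the curves $C_j=\partial A_j$ for $1\le j\le n$, each oriented counter-clockwise. A point $x\in C_j$ has the *positions*
$$\pi_P(x)=x\in P,\qquad \pi_Q(x)=g_jx\in Q .$$

Let $R\in\{P,Q\}$, and suppose that $\pi_R(x)$ is not a node of $R$. If $\pi_R(x)\in\partial R$, we call $x$ *$R$-exposed*. Otherwise exactly one other point of $C$ has the same position in $R$. It lies on a different curve $C_k$, and we denote it by $\sigma_R(x)$.

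We call the partially defined involutions $\sigma_P$ and $\sigma_Q$ *steps*. A step from $C_j$ to $C_k$ is given locally by a motion, namely the identity for $\sigma_P$ and $g_k^{-1}g_j$ for $\sigma_Q$. It reverses the orientation of $C$, because the two pieces lie on opposite sides of their common arc.

Join each $x\in C$ to $\sigma_P(x)$ and to $\sigma_Q(x)$ whenever these are defined. The components of the resulting graph are the *orbits*. Each is a path or a cycle along which the two steps alternate.

Let $E_0$ be the finite set of points of $C$ whose position in $P$ or in $Q$ is a node. At such a point a step is undefined, so the point is an end of its orbit. An infinite orbit that meets $E_0$ is called a *ray*. Its only end is its *origin*, and the point next to the origin is a *prong*. Let $E$ be the union of $E_0$ and all finite orbits that meet $E_0$. Then $E$ is finite, and
$$\text{an orbit meeting $E$ either lies in $E$, or is a ray and meets $E$ only at its origin.}\tag{2.1}$$
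In particular, a step sends a point $x\notin E$ into $E$ only if $x$ is a prong. For a prong, exactly one of the two steps does so.

The components of $C\setminus E$ are called *edges*. An edge is an open arc with two distinct ends. On an edge, each step is either given throughout by one motion or undefined throughout. In the latter case the edge is *exposed*, and it is a straight segment.

Two edges are *linked* if a step sends a point of one to a point of the other. The classes of the equivalence relation so generated are the *bands*. A band is *regular* if none of its edges contains a prong. In a regular band a step maps each edge on which it is defined into an edge. Being an involution, it maps it onto that edge. So the edges of a regular band form either a path with exposed ends or a cycle of even length.

We shall use two elementary facts.

- **(F1)** $C$ does not contain infinitely many pairwise disjoint congruent arcs. Indeed, by uniform continuity, the diameters of infinitely many disjoint subarcs of a Jordan curve tend to zero.
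- **(F2)** A closed arc is not congruent to a proper subarc of itself. Indeed, no compact metric space is isometric to a proper subset of itself.

**Lemma 2.2.** *Let $J_0,\dots,J_m$ be open arcs of $C\setminus E$, each the image of the preceding one under a step, with the steps alternating. Let $y_0,\dots,y_m$ be corresponding ends of these arcs. If $y_0,y_m\in E$, then every $y_k$ lies in $E$.*

*Proof.* Otherwise there are indices $p,q$ with $q\ge p+2$ such that $y_p,y_q\in E$ and $y_k\notin E$ for $p<k<q$. For such $k$, the point $y_k$ belongs to the edge containing $J_k$. So both steps are defined at $y_k$, and they send it to $y_{k-1}$ and $y_{k+1}$. Thus the orbit of $y_{p+1}\notin E$ reaches $E$ in both directions, contrary to (2.1). ∎

**Lemma 2.3.** *A band containing an exposed edge is regular, and its edges form a path of straight segments.*

*Proof.* Let $I$ be an exposed edge. Each point of $I$ is an end of its orbit and lies outside $E$. By (2.1), its orbit avoids $E$. Hence the successive images $J_0=I,J_1,J_2,\dots$ under alternating steps avoid $E$, and each lies in a single edge.

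Suppose that this sequence never stops. Then each of these orbits is an infinite path whose only end is in $I$. So the arcs $J_k$ are pairwise disjoint, contrary to (F1).

The sequence therefore stops at an arc $J_m$ contained in an edge $I'$ on which the next step is undefined. Running the same argument backwards from $I'$ shows that $J_m=I'$. By Lemma 2.2, every $J_k$ is an edge. These edges form a band, they are congruent to $I$, and they contain no prong. ∎

We call such a band *exposed*. Each of its two ends gives a segment of $\partial P$ or of $\partial Q$, called a *terminal*. A band consisting of a single edge has one terminal on each polygon. Apart from finitely many points, the terminals partition $\partial P$ and $\partial Q$. We orient them counter-clockwise along these boundaries, in agreement with the orientation of $C$.

## 3 The slight-straightening operation

In this section we suppose that the dissection has no ray, so that every band is regular. The exposed bands are straight already and will be left alone.

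Any other band is a cycle $I_0,I_1,\dots,I_r=I_0$ with $r$ even. Let $h_k$ be the composition of the motions of its first $k$ steps, so that $I_k=h_kI_0$. The motion $h_r$ maps $I_0$ onto itself and preserves its orientation. It therefore fixes both ends of $I_0$, whence
$$h_r=\mathrm{id}.\tag{3.1}$$
So if $I_0$ is replaced by another arc with the same ends, and each $I_k$ by the image of that arc under $h_k$, then all matching edges still match. It remains to choose the new arcs so that the boundaries of the pieces stay simple.

Choose an inner point $o_j$ of each $A_j$. By the Schoenflies theorem, the closure of each edge $I\subset C_j$ has a simply connected open neighborhood $N_I$ that avoids $o_j$. For $a\in E$, let $D(a)$ be the closed disk of radius $\varepsilon$ about $a$. We take $\varepsilon>0$ so small that the following conditions hold for every $j$.

- (i) The disks $D(a)$ with $a\in E\cap C_j$ are pairwise disjoint.
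- (ii) For $a\in E\cap C_j$, the disk $D(a)$ misses the closure of every edge of $C_j$ that does not end at $a$.
- (iii) We have $D(a)\subset N_I$ for every edge $I$ that ends at $a$.

In each band select one edge $I_0$, and let it run from $a$ to $b$. Let $a'$ be its last point in $D(a)$, and let $b'$ be its first point after $a'$ in $D(b)$. The closed subarc from $a'$ to $b'$ is the *core* of $I_0$. It joins the boundary circles of $D(a)$ and $D(b)$ and otherwise avoids both disks. The cores of the other edges of the band are defined as its images under the steps.

The cores on one curve $C_j$ are pairwise disjoint compact sets. Hence there is $\delta>0$ such that the following conditions hold for every $j$.

- (iv) The open $\delta$-neighborhoods of the cores on $C_j$ are pairwise disjoint.
- (v) The open $\delta$-neighborhood of the core of an edge $I\subset C_j$ lies in $N_I$. It misses $D(c)$ for every $c\in E\cap C_j$ that is not an end of $I$.

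Now let $I_0$ be the selected edge of a cycle. Let $U$ be the open $\delta$-neighborhood of its core, with $D(a)\cup D(b)$ removed. The core without its ends lies in one component of $U$. A small disk about $a'$, minus $D(a)$, is connected and meets the core. So this component also contains a short radial segment leaving $D(a)$ at $a'$, and likewise one leaving $D(b)$ at $b'$.

Join these two segments by a polygonal path in the component, and delete any loops. We obtain a simple polygonal arc $L$ from $a'$ to $b'$ that lies in $U$ except for its ends. Put
$$I_0^*=[a,a']\cup L\cup[b',b],\qquad I_k^*=h_kI_0^*.$$
For an edge $I$ of an exposed band, let $I^*$ be the closure of $I$. We call the replacement of every edge $I$ by $I^*$ the *slight-straightening operation*.

**Theorem 3.1.** *If a dissection has no ray, then the slight-straightening operation turns it into a polygonal dissection with the same number of pieces and the same motions.*

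*Proof.* Let $C_j^*$ be the closed polygonal curve obtained from $C_j$. Inside each disk $D(a)$ with $a\in E\cap C_j$, it consists of two radii. They are distinct because the cores are disjoint. Outside these disks, it consists of simple arcs that are pairwise disjoint by (iv). Together with (i) and (v), this shows that $C_j^*$ is simple. Let $A_j^*$ be the polygon that it bounds.

By (iii) and (v), the arcs $I$ and $I^*$ both lie in $N_I$, and they have the same ends. Hence $C_j^*$ winds once counter-clockwise around $o_j$, as $C_j$ does. Its winding number is therefore $1$ inside $A_j^*$ and $0$ outside.

By the construction and (3.1), two edges matched by $\sigma_P$ are replaced by the same arc of $P$, traversed in opposite directions. The $P$-exposed edges are unchanged. The same holds in $Q$. Thus, as oriented polygonal chains,
$$\sum_j C_j^*=\partial P,\qquad \sum_j g_jC_j^*=\partial Q .$$
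Take winding numbers on both sides. Away from finitely many segments, the indicator functions of the $A_j^*$ sum to that of $P$, and those of the $g_jA_j^*$ sum to that of $Q$. So the $A_j^*$ and the $g_j$ form a dissection of $P$ to $Q$. ∎

## 4 The main result

From now on $n=3$. We first build a surface on which the orbits become curves.

In the sphere containing $P$, choose a collar of $C_j$ inside each $A_j$. Identify it with $C_j\times[0,\tfrac12]$ so that $(x,0)=\pi_P(x)$, and remove the open disk that it surrounds. This leaves a sphere with three holes, denoted $\Sigma_P$. Construct $\Sigma_Q$ in the same way, with collars $C_j\times[\tfrac12,1]$ and $(x,1)=\pi_Q(x)$.

Glue $\Sigma_P$ to $\Sigma_Q$ along the three circles $C_j\times\{\tfrac12\}$. Since all the $g_j$ preserve orientation, the result is a closed orientable surface $\Sigma$ of genus $2$, with
$$\chi(\Sigma)=-2 .$$
The closed exteriors of $P$ and $Q$ are disks $D_P,D_Q\subset\Sigma$, which we call the *caps*.

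Along a path in $\Sigma$, record $g_j$ at each crossing of $C_j\times\{\tfrac12\}$ from $\Sigma_P$ to $\Sigma_Q$, and $g_j^{-1}$ at each crossing in the other direction. The composition of the recorded motions, in order, is the *holonomy* of the path. It is invariant under homotopies that fix the ends, because it is read off from the natural map of $\Sigma$ to the graph with two vertices and three edges joining them.

A path that crosses a point $(x,0)=(\sigma_P(x),0)$ or $(x,1)=(\sigma_Q(x),1)$ from one annulus $C_j\times[0,1]$ to another is said to *make* the corresponding step. If a loop stays in these annuli and changes annulus only by making steps, then its holonomy is conjugate to the composition of the motions of those steps.

Let $Z\subset\Sigma$ be the union of the two caps and the rectangles $I\times[0,1]$, where $I$ runs over the edges of the exposed bands. Let $H$ be the group of holonomies of the loops in $Z$ based at a point of $D_P$. We shall prove that a ray forces $H$ to be abelian.

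Suppose that there is a ray, and let $\mathcal B$ be the band containing its prong. By Lemma 2.3, no edge of $\mathcal B$ is exposed. Take the rectangles $I\times[0,1]$ for $I\in\mathcal B$. Remove the points $(x,0)$ with $\sigma_P(x)\in E$ and the points $(x,1)$ with $\sigma_Q(x)\in E$. Exactly one point is removed for each prong in $\mathcal B$. What remains is a connected open subset $Y$ of $\Sigma$, disjoint from $Z$.

View each rectangle as a topological polygon. It has two *end corners*, obtained by shrinking its two missing vertical sides to points, and one *flat corner* at each removed point. The steps glue the sides of these polygons in pairs. This gives a closed orientable surface $\overline Y$, and $Y$ is $\overline Y$ minus its vertices.

Let $\gamma$ be the genus of $\overline Y$, and let $k(w)$ be the number of flat corners at a vertex $w$. If there are $f$ polygons and $m$ flat corners, then there are $f+m/2$ pairs of sides. Euler's formula gives
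$$\sum_w\bigl(2-k(w)\bigr)=4-4\gamma .\tag{4.1}$$

Let $h_w$ be the composition of the motions of the steps made by a small loop around $w$.

**Lemma 4.1.** *For every vertex $w$ of $\overline Y$, the motion $h_w$ has a fixed point and $k(w)\ge1$. If $k(w)=1$, then $h_w$ is not the identity.*

*Proof.* Each corner at $w$ lies over a point of $C$, which is an end of an edge or a prong. The motion of each step carries this point to the point under the next corner. So $h_w$ fixes the point $x$ under the corner at which the loop starts.

The two sides at an end corner lie over the same short arc of $C$, one at level $0$ and one at level $1$. The two sides at a flat corner lie over the two short arcs of $C$ that leave the prong in opposite directions.

Suppose that $k(w)=1$, and start the loop at the flat corner. Then $h_w$ maps a short arc of $C$ leaving $x$ in one direction onto a short arc leaving $x$ in the other. These are different subsets of the plane, so $h_w\ne\mathrm{id}$.

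Suppose that $k(w)=0$. Then the $r$ steps around $w$ alternate, the point $x$ is an end of an edge $I$, and $h_w$ maps a short initial arc of $I$ onto an initial arc of $I$. By (F2) these two arcs are equal. So $h_w$ fixes both of their ends, and $h_w=\mathrm{id}$.

Let $J_0$ be the largest open initial arc of $I$ whose successive images $J_1,\dots,J_r$ under these steps avoid $E$. Then $J_r=J_0$. The near end of each $J_k$ lies under an end corner, so it belongs to $E$. By maximality, the far end of some $J_k$ also belongs to $E$. Applying Lemma 2.2 once around the cycle, starting from this $J_k$, shows that all the far ends belong to $E$.

Hence the $J_k$ are edges, and they are permuted by both steps. They therefore make up the whole of $\mathcal B$ and contain no prong. This contradicts the choice of $\mathcal B$. ∎

**Theorem 4.2.** *If a three-piece dissection has a ray, then $H$ is abelian.*

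*Proof.* Remove from $\overline Y$ a small open disk about each vertex. This gives a compact connected subsurface $Y_0\subset\Sigma$ disjoint from $Z$. Call the closures of the components of $\Sigma\setminus Y_0$ *regions*. The loops defining $H$ all lie in the region containing $D_P$. It suffices to show that the loops in any one region have an abelian holonomy group.

This is clear for a disk. Let $Y_1$ be the union of $Y_0$ and all regions that are disks. The other regions $W_i$ satisfy
$$\chi(W_i)\le0,\qquad \chi(Y_1)+\sum_i\chi(W_i)=-2 .\tag{4.2}$$
If $\chi(Y_1)\le-2$, then (4.2) shows that every $W_i$ is an annulus, whose holonomy group is cyclic. We may therefore assume that $\chi(Y_1)\ge-1$.

Suppose that $\gamma=0$. By (4.1) and Lemma 4.1, at least four vertices have $k(w)=1$. The boundary curves of $Y_0$ around them have nontrivial holonomy, so they do not bound disks in $\Sigma$. Thus $Y_1$ has at least four boundary curves and $\chi(Y_1)\le-2$, contrary to the assumption.

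Hence $\gamma\ge1$. The surface $Y_1$ is not a closed torus, since it lies in $\Sigma$. So it is a torus with one hole, and by (4.2) its complement is a torus with one hole, $W_1$.

Let $u$ and $v$ be the holonomies of two standard generators of $\pi_1(W_1)$. The holonomy of $\partial W_1$ is conjugate to the commutator of $u$ and $v$, and a commutator of motions is a translation. But $\partial W_1$ is a loop around a vertex of $\overline Y$, so its holonomy has a fixed point by Lemma 4.1. It is therefore the identity, and $u$ and $v$ commute. ∎

We now compare the lengths of the sides.

**Theorem 4.3.** *Let $\tau$ be irrational. Suppose that every side of $Q$ has rational length, that the length of every side of $P$ is a rational multiple of $\tau$, and that some side of $P$ is parallel to no other side of $P$. If there is a three-piece dissection of $P$ to $Q$, then there is a polygonal one with the same motions.*

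*Proof.* By Theorems 3.1 and 4.2, it suffices to show that $H$ is not abelian.

Each exposed band gives a path in $Z$ from a cap to a cap, running along one orbit. The holonomy of this path carries the first terminal of the band onto the second. If both terminals lie on the same polygon, the band has an odd number of steps, and the holonomy reverses their orientations. Otherwise the number of steps is even, and it preserves them.

If no band joins $\partial P$ to $\partial Q$, then the terminals on $\partial P$ are paired with one another by elements of $H$.

If some band joins $\partial P$ to $\partial Q$, let $g$ be its holonomy. Replace $Q$ by $g^{-1}Q$ and each $g_j$ by $g^{-1}g_j$. This changes neither the steps nor $H$, and it makes the holonomy of that band trivial. The path of any exposed band can be closed up through the caps and that band. So all terminals are now paired by elements of $H$.

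Let $s$ be a function from oriented lines to $\{0,1,-1\}$ that is invariant under $H$ and changes sign when a line is reversed. For $R\in\{P,Q\}$, put
$$\psi_s(R)=\sum_{e}s(\ell_e)\,|e| ,$$
where $e$ runs over the sides of $R$, oriented counter-clockwise, and $\ell_e$ is the oriented line through $e$. The same sum may be taken over the terminals on $\partial R$.

Paired terminals on the same polygon cancel in this sum, and paired terminals on different polygons contribute equally. Hence $\psi_s(P)=0$ in the first case above, and $\psi_s(P)=\psi_s(Q)$ in the second. Since $\psi_s(P)\in\tau\mathbb Q$ and $\psi_s(Q)\in\mathbb Q$, in both cases
$$\psi_s(P)=0 .\tag{4.3}$$

Suppose that $H$ is abelian. If it contains a nontrivial rotation, then all its elements fix the center of that rotation. So $H$ consists either of translations or of rotations about one point $O$.

If $H$ consists of translations, let $e$ be a side of $P$ parallel to no other. Let $s=1$ on the lines with the direction of $e$, let $s=-1$ on those with the opposite direction, and let $s=0$ on all others. Then $\psi_s(P)=|e|$, contrary to (4.3).

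If $H$ consists of rotations about $O$, define $s_p$ for each $p>0$ as follows. On a line at distance $p$ from $O$, it is $1$ or $-1$ according as $O$ lies to the left or to the right. On all other lines it is $0$. Summing the signed areas of the triangles spanned by $O$ and the sides of $P$, we find from (4.3) that
$$2\operatorname{area}(P)=\sum_{p>0}p\,\psi_{s_p}(P)=0 .$$
This is absurd. Hence $H$ is not abelian. ∎

We can now prove the result announced in the title.

**Theorem 4.4.** *The least number of pieces in a dissection of an equilateral triangle to a square of the same area is four, even when the pieces may be bounded by arbitrary Jordan curves.*

*Proof.* Dudeney's dissection has four pieces. For the lower bound, let $Q$ be the unit square, and let $P$ be the equilateral triangle of area $1$. Its side $\tau$ satisfies
$$\tau^2=\frac4{\sqrt3}>2 .$$
Thus $\tau$ is irrational and exceeds the diameter of $Q$. No piece can contain two vertices of $P$, so at least three pieces are needed.

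Suppose that there is a dissection with exactly three pieces. No two sides of $P$ are parallel, so Theorem 4.3 yields a polygonal dissection with three pieces and the same motions. This contradicts Theorem 1.1. ∎
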